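\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}

\title{Sharp Gaussian heat kernel bounds along the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise Gaussian upper bound for the heat kernel of a closed Ricci flow in terms of the pointed Nash entropy. All constants are explicit. If the scalar curvature is non-negative, the bound implies $K\le(4\pi\tau)^{-n/2}e^{-\NN}$, with the Euclidean constant. It also gives decay with the exact Gaussian constant $4$, up to a polynomial factor. The earlier bounds of Bamler and of Fang and Li have $8+\eps$ and $4+\eps$, with unspecified prefactors. We show that a polynomial factor is necessary in dimensions $n\ge3$ and that our bound is asymptotically optimal as $n\to\infty$.

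The same method halves Bamler's gradient bound for the pointed Nash entropy. It also shows that the volume of a distance ball grows at most exponentially in the radius, without any upper curvature bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $(M^n,(g_t)_{t\in I})$ be a Ricci flow on a closed manifold. Write $K(x,t;y,s)$ for its heat kernel, $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$ and $\tau=t-s$, and suppose that $R(\cdot,s)\ge R_{\min}$. Building on work of Perelman \cite{P} and of Hein and Naber \cite{HN}, Bamler \cite[Theorems~7.1, 7.2]{B} proved that
\begin{equation}\label{eq_old}
K(x,t;y,s)\le\frac{C(n,R_{\min}\tau,\eps)\exp(-\NN_{x,t}(\tau))}{\tau^{n/2}}\exp\Big(-\frac{d_s^2(z,y)}{(8+\eps)\tau}\Big).
\end{equation}
Here $\NN_{x,t}$ is the pointed Nash entropy and $(z,s)$ is an $H_n$-center of $(x,t)$. Fang and Li \cite[Theorem~2.15]{FL} later replaced $8+\eps$ by $4+\eps$. To our knowledge, theirs is the best pointwise bound known for general flows. On the level of measures, Koirala \cite{K} has proved the sharp Gaussian isoperimetric inequality for $\nu_{x,t;s}$; see also \cite{CK}. On shrinking solitons, Li and Wang \cite{LW} obtained an $L^\infty$-bound with the Euclidean constant, in terms of the global entropy of the soliton.

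This leaves two questions about (\ref{eq_old}): what is the best constant, and what happens at $\eps=0$? We address both with one inequality. Set
\[ V:=\int_M d_s^2(y,\cdot)\,d\nu_{x,t;s}. \]
Our main result, Theorem~\ref{Thm_main}, states that for every $\kappa\in[0,1)$
\begin{equation}\label{eq_intro}
K(x,t;y,s)\le\frac{\exp\big(-\NN_{x,t}(\tau)-\frac13R_{\min}\tau\big)}{(4\pi(1-\kappa)\tau)^{n/2}}\exp\Big(-\frac{\kappa V}{4\tau}\Big).
\end{equation}
For $\kappa=0$, the constants $4\pi$ and $\frac13$ are optimal in every dimension $n\ge2$. In particular, if $R\ge0$, then the potential $f$ of the conjugate heat kernel satisfies
\[ f\ge\NN_{x,t}(\tau). \]
Optimizing in $\kappa$ gives the decay $(V/\tau)^{n/2}e^{-V/4\tau}$. Moreover, for each fixed $\kappa$, the factor $(1-\kappa)^{-n/2}$ is optimal up to $e^{o(n)}$, even among Ricci flat manifolds.

\subsection{The method}
We join $\delta_y$ to $\delta_x$ by a smoothed Brownian bridge. From each time $\xi$ of the bridge we start a new conjugate heat flow. Its entropy at time $t\le\xi$ is a function $S(\xi,t)$ of two variables. The derivatives $\partial_\xi S$ and $\partial_tS$ appear as coefficients of a quadratic polynomial that satisfies a monotonicity formula in $t$. Evaluating this polynomial at three points controls $S$ along a suitable curve $t=\sigma(\xi)$, and (\ref{eq_intro}) follows by integration. For $\kappa=0$ and the time-interval $[0,1]$, the curve is $\sigma=\xi(1-\xi)$.

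We claim no novelty for the monotonicity formula itself. It is an infinitesimal form of the Wasserstein contraction theorems of McCann and Topping \cite{MT}, Topping \cite{T} and Lott \cite{Lo}, written in the Eulerian language of \cite{OW}. Bochner formulas of the type behind it are studied by Flaim and Hupp \cite{FH}. Bridges are also a familiar tool for entropy and transport inequalities; see, for example, \cite{Le}. The new ingredients are the two-parameter family and the choice of the curve $\sigma$.

Our inequality has static relatives. These include the dimensional log-Sobolev inequality of Bakry and Ledoux \cite{BL}, the dimensional Talagrand inequality of \cite{BGG}, and the comparison between the entropy and the maximum of a log-concave density \cite{BM}.

\subsection{Outline}
Section~\ref{sec_conv} fixes notation, and Section~\ref{sec_mon} contains the monotonicity formula.

In Section~\ref{sec_HK} we prove (\ref{eq_intro}) and translate it into a bound in terms of $H_n$-centers.

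In Section~\ref{sec_vol} we improve the gradient bound on the pointed Nash entropy from \cite[Theorem~5.9]{B} by a factor of $2$. We also prove a volume bound of the form
\[ |B(x,t,Ar)|_t\le C\exp(\NN_{x,t}(r^2))\,e^{CA}\,r^n. \]
The corresponding bound in \cite[Theorem~8.1]{B} grows like $e^{CA^2}$. Exponential growth was known under a two-sided scalar curvature bound \cite{BZ}.

In Section~\ref{sec_sharp} we test these bounds on examples.

\subsection{Limitations and outlook}
For fixed $n$, we do not determine the smallest $\gamma$ for which the decay $(V/\tau)^{\gamma}e^{-V/4\tau}$ holds. Our results show that $\frac12\lfloor\frac{n-1}2\rfloor\le\gamma\le\frac n2$. Also, as in \cite{B}, we only consider closed manifolds.

\section{Conventions and basic definitions}\label{sec_conv}

\subsection{Heat operators and heat kernels}
Throughout, $(M,(g_t)_{t\in I})$ is a Ricci flow on a closed, connected $n$-manifold. We set $\square=\partial_t-\triangle$ and $\square^*=-\partial_t-\triangle+R$, so that
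\begin{equation}\label{eq_dual}
\frac d{dt}\int_M uv\,dg_t=\int_M\big((\square u)v-u\,\square^*v\big)dg_t.
\end{equation}
The heat kernel $K(x,t;y,s)>0$ solves $\square K=0$ in $(x,t)$ and $\square^*K=0$ in $(y,s)$. With $\tau=t-s$, the probability measure $\nu_{x,t;s}$ and its potential $f$ are given by
\[ d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s=(4\pi\tau)^{-n/2}e^{-f}dg_s. \]

\subsection{Entropy and variance}
The entropy of a probability density $v$ at time $s$ is $S_s[v]:=-\int_Mv\log v\,dg_s$. The {\bf pointed Nash entropy} is
\begin{equation}\label{eq_N}
\NN_{x,t}(\tau)=\NN^*_s(x,t):=\int_Mf\,d\nu_{x,t;s}-\frac n2=S_s[K(x,t;\cdot,s)]-\frac n2\log(4\pi e\tau).
\end{equation}
It is non-positive \cite[Proposition~5.2]{B}.

We write $\Var_s(\delta_y,\nu):=\int_Md_s^2(y,\cdot)\,d\nu$. A point $(z,s)$ is an {\bf $H_n$-center} of $(x,t)$ if $\Var_s(\delta_z,\nu_{x,t;s})\le H_n\tau$, where $H_n=\frac{(n-1)\pi^2}2+4$. Such points always exist \cite[Proposition~3.12]{B}.

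\subsection{Lower bounds on the scalar curvature}
Set $\underline R(t):=\min_MR(\cdot,t)$. If $\underline R(s)\ge R_{\min}$, then $\square R=2|{\Ric}|^2$ and the maximum principle give, for $t\ge s$,
\begin{equation}\label{eq_R}
\underline R(t)\ge\frac{nR_{\min}}{n-2R_{\min}(t-s)}\ge R_{\min}.
\end{equation}

\section{A monotonicity formula for families of conjugate heat flows}\label{sec_mon}

\subsection{Statement of the results}
For a function $\varphi$ and $\la\in\IR$, set
\[ P_\la(\varphi):=\la^2R-2\la\triangle\varphi-|\nabla\varphi|^2. \]

\begin{Lemma}\label{Lem_Bochner}
If $\square\varphi=0$ and $\la=\la(t)$ is smooth, then
\[ \square P_\la(\varphi)=2\Big|\la\Ric-\nabla^2\varphi+\frac{\la'}2g\Big|^2-\frac n2(\la')^2\ge-\frac n2(\la')^2. \]
\end{Lemma}

Now consider a smooth one-parameter family $v^\xi$ of positive solutions to $\square^*v^\xi=0$ with $\int_Mv^\xi dg_t=1$. Write
\[ v=v^\xi,\qquad\dot v=\partial_\xi v^\xi,\qquad S(\xi,t):=S_t[v^\xi(\cdot,t)]. \]
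Then $\square^*\dot v=0$ and $\int_M\dot v\,dg_t=0$. So for each $(\xi,t)$ there is a function $\psi\in C^\infty(M)$, unique up to a constant, with
\begin{equation}\label{eq_psi}
\dot v=-\Div(v\nabla\psi).
\end{equation}

\begin{Definition}
For fixed $\xi$, which we suppress in the notation, define
\[ Q_t(\la):=\int_M\big(|\nabla\psi+\la\nabla\log v|^2+\la^2R\big)v\,dg_t. \]
\end{Definition}

\begin{Proposition}\label{Prop_Q}
We have $Q_t(\la)\ge\la^2\underline R(t)$ and
\begin{align}
Q_t(\la)&=Q_t(0)-2\la\,\partial_\xi S-\la^2\,\partial_tS,\label{eq_Q_poly}\\
Q_t(\la)&=\sup_{\varphi\in C^\infty(M)}\int_M\big(2\varphi\dot v+P_\la(\varphi)v\big)dg_t.\label{eq_Q_sup}
\end{align}
Moreover, for $t_1<t_2$ and any $\la_1,\la_2\in\IR$,
\begin{equation}\label{eq_Q_mon}
Q_{t_1}(\la_1)\le Q_{t_2}(\la_2)+\frac n2\,\frac{(\la_2-\la_1)^2}{t_2-t_1}.
\end{equation}
\end{Proposition}

\subsection{Proofs}
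\begin{proof}[Proof of Lemma~\ref{Lem_Bochner}]
Along a Ricci flow we have
\[ \square R=2|{\Ric}|^2,\qquad\square\triangle\varphi=2\langle\Ric,\nabla^2\varphi\rangle,\qquad\square|\nabla\varphi|^2=-2|\nabla^2\varphi|^2. \]
Hence $\square P_\la(\varphi)=2|\la\Ric-\nabla^2\varphi|^2+2\la'(\la R-\triangle\varphi)$. Completing the square gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Q}]
The lower bound is clear. Integration by parts gives
\[ \partial_\xi S=-\int_M\dot v\log v\,dg_t=-\int_M\nabla\psi\cdot\nabla v\,dg_t,\qquad
\partial_tS=-\int_M\big(|\nabla\log v|^2+R\big)v\,dg_t, \]
which proves (\ref{eq_Q_poly}). By (\ref{eq_psi}), the integral in (\ref{eq_Q_sup}) equals
\[ Q_t(\la)-\int_M|\nabla(\varphi-\psi-\la\log v)|^2v\,dg_t, \]
which proves (\ref{eq_Q_sup}).

For (\ref{eq_Q_mon}), take any $\varphi\in C^\infty(M)$ at time $t_1$ and extend it by $\square\varphi=0$. Let $\la(t)$ be the affine function with $\la(t_i)=\la_i$. By (\ref{eq_dual}) and Lemma~\ref{Lem_Bochner},
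\[ \frac d{dt}\int_M\big(2\varphi\dot v+P_\la(\varphi)v\big)dg_t\ge-\frac n2\Big(\frac{\la_2-\la_1}{t_2-t_1}\Big)^2. \]
Integrate over $[t_1,t_2]$, apply (\ref{eq_Q_sup}) at time $t_2$, and take the supremum over $\varphi(\cdot,t_1)$.
\end{proof}

\section{Upper bounds on the heat kernel}\label{sec_HK}

\subsection{Statement of the results}
The following theorem is our main result.

\begin{Theorem}\label{Thm_main}
Suppose that $[s,t]\subset I$, $\tau=t-s>0$ and $R(\cdot,s)\ge R_{\min}$. Then for all $x,y\in M$ and $\kappa\in[0,1)$
\[ K(x,t;y,s)\le\frac{\Theta\exp(-\NN_{x,t}(\tau))}{(4\pi(1-\kappa)\tau)^{n/2}}\exp\Big(-\frac{\kappa\Var_s(\delta_y,\nu_{x,t;s})}{4\tau}\Big), \]
where $\Theta=\exp(-\frac13R_{\min}\tau)$. If $R_{\min}\le0$, then we may also take $\Theta=(1-\frac2nR_{\min}\tau)^{n/2}$.
\end{Theorem}

The second choice of $\Theta$ is better when $R_{\min}\tau$ is very negative. It has the same growth as the constant in \cite[Theorem~7.1]{B}.

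\begin{Corollary}\label{Cor_main}
In the setting of Theorem~\ref{Thm_main}, write
\[ Z:=\frac{\Theta\exp(-\NN_{x,t}(\tau))}{(4\pi\tau)^{n/2}},\qquad V:=\Var_s(\delta_y,\nu_{x,t;s}). \]
\begin{enumerate}[label=(\alph*)]
\item We have $K(x,t;y,s)\le Z$. If $V\ge2n\tau$, then
\[ K(x,t;y,s)\le Z\Big(\frac{eV}{2n\tau}\Big)^{n/2}\exp\Big(-\frac V{4\tau}\Big). \]
\item If $(z,s)$ is an $H_n$-center of $(x,t)$, then for any $\eps>0$
\[ K(x,t;y,s)\le Z\exp\Big(-\frac{(d_s(z,y)-4\sqrt{n\tau})_+^2}{4\tau}\Big)\le e^{16n/\eps}Z\exp\Big(-\frac{d_s^2(z,y)}{(4+\eps)\tau}\Big). \]
\item For any $y,y'\in M$ and $\kappa\in[0,1)$,
\[ K(x,t;y,s)K(x,t;y',s)\le\frac{Z^2}{(1-\kappa)^n}\exp\Big(-\frac{\kappa\,d_s^2(y,y')}{8\tau}\Big). \]
\end{enumerate}
\end{Corollary}

A shift of order $\sqrt{n\tau}$ is unavoidable in (b). Indeed, on $\IR^n$ or on a large flat torus, every point within distance $\sqrt{2n\tau}$ of $x$ is an $H_n$-center. This ambiguity is the reason for stating the theorem in terms of $V$.

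\subsection{Choice of parameters}\label{subsec_par}
Fix $\kappa\in(0,1)$ and set
\[ w:=(1-\kappa)^{-1/2},\qquad c:=\kappa w=w-w^{-1}. \]
We define the following continuous functions of $\xi\in[0,1]$:
\begin{gather*}
b:=1+(w^2-2)\xi,\qquad T:=\xi(1+b),\qquad\omega:=\frac{c\sqrt T}b,\qquad p:=b-c\sqrt T,\\
\rho:=\frac T{1+p},\qquad\sigma:=T-\rho,\qquad m:=bp=(1-\omega)b^2.
\end{gather*}
For $\xi\in(0,1)$ we also set
\[ \la_1:=-\frac{2(\xi-\sigma)}\xi,\qquad\la_2:=\frac{2b\sigma}T,\qquad\la_3:=2b,\qquad
E:=\frac{\la_1^2}{4(\xi-\sigma)}+\frac{\omega\la_2^2}{4\sigma}. \]
These choices are modeled on the Euclidean bridge with $V=2nw^2$. For that bridge, $2nT(\xi)$ is the second moment about $y$, at time $0$, of the conjugate heat flow started at time $\xi$. The proof of the theorem only uses the following lemma.

\begin{Lemma}\label{Lem_par}
We have $\sigma(0)=\sigma(1)=0$. On $(0,1)$ we have
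\begin{gather}
0<\omega<1,\qquad0<m<1,\qquad m\xi\le\sigma<\xi,\label{eq_par_1}\\
\la_1-\omega\la_2-(1-\omega)\la_3=-2,\qquad\la_1^2-\omega\la_2^2-(1-\omega)\la_3^2=-4\sigma'.\label{eq_par_2}
\end{gather}
Moreover,
\begin{equation}\label{eq_par_3}
\int_0^1E\,d\xi=1-\log(1-\kappa),\qquad\int_0^1\frac{d\xi}\omega=\frac1\kappa,\qquad\int_0^1m\,d\xi=\frac13.
\end{equation}
\end{Lemma}

\begin{proof}
The affine function $b$ is positive, since $b(0)=1$ and $b(1)=w^2-1$. As $T'=2b$, the function $T$ increases from $0$ to $w^2$. From $b^2=1+(w^2-2)T$ and $c^2=w^2-2+w^{-2}$ we get
\[ b^2(1-\omega^2)=b^2-c^2T=1-T/w^2. \]
So on $(0,1)$ we have $0<\omega<1$, $p>0$ and $m=(1-T/w^2)/(1+\omega)\in(0,1)$. At the endpoints, $p(0)=1$ and $p(1)=0$. Since $\sigma=\xi(1+b)p/(1+p)$, we obtain $\sigma(0)=\sigma(1)=0$ and
\[ \xi-\sigma=\frac{\xi(1-m)}{1+p},\qquad\sigma-m\xi=\frac{\xi p(1-m)}{1+p}. \]
This proves (\ref{eq_par_1}).

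Next, the definition of $\rho$ and differentiation give
\begin{equation}\label{eq_rho}
\frac1\rho=\frac1\xi-\frac c{\sqrt T}=\frac1\xi-\frac{\omega b}T,\qquad
\frac{\rho'}{\rho^2}=\frac1{\xi^2}-\frac{\omega b^2}{T^2}.
\end{equation}
We have $\la_1-\la_3=-2\rho/\xi$ and $\la_2-\la_3=-2b\rho/T$. So (\ref{eq_rho}) says that
\[ (\la_1-\la_3)-\omega(\la_2-\la_3)=-2,\qquad(\la_1-\la_3)^2-\omega(\la_2-\la_3)^2=4\rho'. \]
The first equation is the first identity in (\ref{eq_par_2}). Together, the two equations give
\[ \la_1^2-\omega\la_2^2-(1-\omega)\la_3^2=4\rho'-4\la_3=4\rho'-4T'=-4\sigma'. \]

For (\ref{eq_par_3}), we use (\ref{eq_rho}) and $\sigma=T-\rho$ to compute
\begin{align*}
E&=\frac{\xi-\sigma}{\xi^2}+\frac{\omega b^2\sigma}{T^2}=\frac1\xi-\sigma\frac{\rho'}{\rho^2}
=\frac1\xi+\frac{\rho'}\rho-\frac T{\xi^2}+\frac{cb}{\sqrt T}\\
&=\frac{\rho'}\rho-\frac1\xi-b'+c(\sqrt T)'=\Big(\log\frac{1+b}{1+p}-p\Big)'.
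\end{align*}
Thus $\int_0^1E\,d\xi=1+\log w^2$. Since $1/\omega=(\sqrt T)'/c$, the second integral equals $w/c=1/\kappa$. Finally,
\[ \int_0^1m\,d\xi=\int_0^1b^2d\xi-\frac c3T^{3/2}(1)=\frac{w^4-w^2+1}3-\frac{w^4-w^2}3=\frac13.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_main}}
\begin{proof}
The statement is invariant under time-shifts and parabolic rescaling, so we take $[s,t]=[0,1]$. The case $\kappa=0$ follows by letting $\kappa\searrow0$. We therefore fix $\kappa\in(0,1)$ and use the functions of Subsection~\ref{subsec_par}. Abbreviate
\[ K:=K(x,1;\cdot,\cdot),\qquad\nu_t:=\nu_{x,1;t},\qquad V:=\Var_0(\delta_y,\nu_0). \]

Let $\mu$ be a probability measure on $M$ with smooth, positive density. At the end of the proof we will let $\mu\to\delta_y$. Let $u>0$ solve $\square u=0$ on $M\times[0,1]$ with $u(\cdot,0)=d\mu/d\nu_0$. By (\ref{eq_dual}), we have $\int_Mu\,d\nu_t=1$ for all $t$, and $u(x,1)=1$. For $\xi\in[0,1)$ let $v^\xi$ be the solution to
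\[ \square^*v^\xi=0\quad\text{on }M\times[0,\xi],\qquad v^\xi(\cdot,\xi)=(uK)(\cdot,\xi). \]
In the time variable $\xi-t$, this is a linear parabolic problem whose coefficients and initial data depend smoothly on $\xi$. So the family is smooth on $M\times\{0\le t\le\xi<1\}$. Define $S$ and $Q$ as in Section~\ref{sec_mon}, and set
\[ D(\xi):=\int_Mu\log u\,d\nu_\xi,\qquad U(\xi):=\int_Md_0^2(y,\cdot)\,v^\xi(\cdot,0)\,dg_0>0. \]

\begin{Claim}\label{Cl_ends}
For each $\xi\in(0,1)$ we have $Q_\xi(0)=-4D'(\xi)$ and $Q_0(0)\ge\big((\sqrt U)'(\xi)\big)^2$.
\end{Claim}

\begin{proof}
Differentiate $v^\xi(\cdot,\xi)=(uK)(\cdot,\xi)$ in $\xi$ and use $\partial_tv=-\triangle v+Rv$. At time $t=\xi$ this gives
\[ \dot v=(\partial_t+\triangle-R)(uK)=2K\triangle u+2\nabla K\cdot\nabla u=2\Div(v\nabla\log u). \]
So we may take $\psi=-2\log u$ at that time. Since $\square(u\log u)=-|\nabla u|^2/u$, we get
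\[ Q_\xi(0)=4\int_M\frac{|\nabla u|^2}u\,d\nu_\xi=-4D'(\xi). \]
At time $0$, we test (\ref{eq_psi}) against the Lipschitz function $d_0^2(y,\cdot)$ and obtain
\[ |U'|=\bigg|\int_M\nabla d_0^2(y,\cdot)\cdot\nabla\psi\;v\,dg_0\bigg|\le2\sqrt{U\,Q_0(0)}.\qedhere \]
\end{proof}

We now differentiate $S$ along the curve $t=\sigma(\xi)$. By (\ref{eq_Q_poly}) and (\ref{eq_par_2}),
\begin{equation}\label{eq_three}
4\frac d{d\xi}S(\xi,\sigma(\xi))=Q_\sigma(\la_1)-\omega Q_\sigma(\la_2)-(1-\omega)Q_\sigma(\la_3).
\end{equation}
Since $0<\sigma<\xi$, Proposition~\ref{Prop_Q} bounds each of the three terms:
\[ Q_\sigma(\la_1)\le Q_\xi(0)+\frac{n\la_1^2}{2(\xi-\sigma)},\qquad
Q_\sigma(\la_2)\ge Q_0(0)-\frac{n\la_2^2}{2\sigma},\qquad
Q_\sigma(\la_3)\ge4b^2\underline R(\sigma). \]
Moreover, Claim~\ref{Cl_ends} implies that
\[ \omega Q_0(0)\ge2\kappa\sqrt V\,(\sqrt U)'-\frac{\kappa^2V}\omega. \]
Inserting these bounds into (\ref{eq_three}) and using $0<\omega<1$, we find that
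\[ F(\xi):=S(\xi,\sigma(\xi))+D(\xi)+\frac\kappa2\sqrt{V\,U(\xi)} \]
satisfies, on $(0,1)$,
\begin{equation}\label{eq_F}
F'\le\frac n2E+\frac{\kappa^2V}{4\omega}-m\,\underline R(\sigma).
\end{equation}

Next, we compute the limits of $F$ at both ends. As $\xi\searrow0$, both $v^\xi(\cdot,\sigma(\xi))$ and $v^\xi(\cdot,0)$ converge uniformly to $(uK)(\cdot,0)$, which is the density of $\mu$. The terms involving $\log u$ cancel, so
\[ \lim_{\xi\searrow0}F=-\int_M\log K(\cdot,0)\,d\mu+\frac\kappa2\sqrt{V\Var_0(\delta_y,\mu)}. \]
As $\xi\nearrow1$, we have $\sigma(\xi)\to0$, and the probability measures $u\,d\nu_\xi$ converge weakly to $\delta_x$. The formula
\[ v^\xi(z,t)=\int_MK(\cdot,\xi;z,t)\,u\,d\nu_\xi \]
then shows that both $v^\xi(\cdot,\sigma(\xi))$ and $v^\xi(\cdot,0)$ converge uniformly to $K(\cdot,0)$. Also $D(\xi)\to(u\log u)(x,1)=0$. So by (\ref{eq_N}),
\[ \lim_{\xi\nearrow1}F=\NN_{x,1}(1)+\frac n2\log(4\pi e)+\frac\kappa2V. \]

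Integrate (\ref{eq_F}) using (\ref{eq_par_3}), and then let $\mu\to\delta_y$ weakly. The result is
\[ \log K(x,1;y,0)\le-\NN_{x,1}(1)-\frac n2\log\big(4\pi(1-\kappa)\big)-\frac\kappa4V-\int_0^1m\,\underline R(\sigma)\,d\xi. \]
By (\ref{eq_R}) and (\ref{eq_par_3}), the last integral is at least $\frac13R_{\min}$. This proves the theorem for the first choice of $\Theta$.

If $\Lambda:=-R_{\min}\ge0$, then (\ref{eq_R}) and (\ref{eq_par_1}) also give
\[ -m\,\underline R(\sigma)\le\frac{n\Lambda m}{n+2\Lambda m\xi}\le\frac{n\Lambda}{n+2\Lambda\xi}. \]
The integral of the right-hand side over $[0,1]$ is $\frac n2\log(1+\frac2n\Lambda)$. This proves the theorem for the second choice of $\Theta$.
\end{proof}

\subsection{Proof of Corollary~\ref{Cor_main}}
\begin{proof}
For (a), choose $\kappa=0$ and $\kappa=1-2n\tau/V$, respectively.

For (b), apply $1+2\log w-w^2\le-(w-1)^2$ with $w^2=V/2n\tau$. Together with (a), this gives
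\[ K(x,t;y,s)\le Z\exp\Big(-\frac{(\sqrt V-\sqrt{2n\tau})_+^2}{4\tau}\Big) \]
for all values of $V$. By Minkowski's inequality, $\sqrt V\ge d_s(z,y)-\sqrt{H_n\tau}$. Since $\sqrt{H_n}+\sqrt{2n}\le4\sqrt n$, the first bound follows. The second bound follows from the Cauchy--Schwarz inequality in the form $\frac{d^2}{4+\eps}\le\frac{(d-a)_+^2}4+\frac{a^2}\eps$, for $a,d\ge0$.

For (c), multiply the bounds for $y$ and $y'$, and use $d_s^2(y,\cdot)+d_s^2(y',\cdot)\ge\frac12d_s^2(y,y')$.
\end{proof}

\section{Bounds on the pointed Nash entropy and on volumes of balls}\label{sec_vol}

\subsection{Statement of the results}
The first theorem sharpens \cite[Theorem~5.9]{B} and \cite[Proposition~5.13]{B}. There the right-hand sides are $(\frac n{2\tau}-R_{\min})^{1/2}$ and $n-2R_{\min}\tau$, respectively.

\begin{Theorem}\label{Thm_N}
Suppose that $[s,t]\subset I$, $\tau=t-s>0$ and $R(\cdot,s)\ge R_{\min}$. Then for any $x\in M$
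\begin{align}
|\nabla\NN_s^*|(x,t)&\le\frac12\Big(\frac n{2\tau}-R_{\min}\Big)^{1/2},\label{eq_gradN}\\
\int_M\Big(f-\NN_{x,t}(\tau)-\frac n2\Big)^2d\nu_{x,t;s}&\le\frac n2-\frac23\tau\int_MR\,d\nu_{x,t;s}.\label{eq_varf}
\end{align}
\end{Theorem}

On Euclidean space, (\ref{eq_varf}) is an equality. The second theorem is the exponential volume bound.

\begin{Theorem}\label{Thm_vol}
Suppose that $r>0$, $[t-r^2,t]\subset I$ and $R(\cdot,t-r^2)\ge R_{\min}$. Then for all $x\in M$ and $A>0$
\[ |B(x,t,Ar)|_t\le(4\pi e)^{n/2}\exp\big(\NN_{x,t}(r^2)-R_{\min}r^2\big)\exp\Big(\frac A2\sqrt{\frac n2-R_{\min}r^2}\,\Big)r^n. \]
\end{Theorem}

\subsection{Proofs}
Both (\ref{eq_gradN}) and Theorem~\ref{Thm_vol} follow from the next lemma. For $X\in TM$, let $\gamma_X$ be the $g_t$-geodesic with $\gamma_X'(0)=X$.

\begin{Lemma}\label{Lem_Lip}
In the setting of Theorem~\ref{Thm_N}, let $\Pi$ be a compactly supported probability measure on $TM$ and set $v^\xi:=\int K(\gamma_X(\xi),t;\cdot,\cdot)\,d\Pi(X)$. Then
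\[ |\partial_\xi S(\xi,s)|^2\le\frac14\Big(\frac n{2\tau}-R_{\min}\Big)\int|X|_t^2\,d\Pi(X). \]
\end{Lemma}

\begin{proof}
The family $v^\xi$ is smooth at times less than $t$, so Section~\ref{sec_mon} applies. Take any $\varphi\in C^\infty(M)$ at time $s$ and extend it by $\square\varphi=0$. Differentiating the identity $\int_M\varphi v^\xi dg_s=\int\varphi(\gamma_X(\xi),t)\,d\Pi$ gives
\[ \int_M\varphi\dot v\,dg_s=\int\nabla\varphi(\gamma_X(\xi),t)\cdot\gamma_X'(\xi)\,d\Pi. \]
Apply Lemma~\ref{Lem_Bochner} to the affine function that equals $\la$ at time $s$ and $0$ at time $t$. Integrating against $v^\xi$ yields
\[ \int_MP_\la(\varphi)v\,dg_s\le-\int|\nabla\varphi|^2(\gamma_X(\xi),t)\,d\Pi+\frac{n\la^2}{2\tau}. \]
Since $2\nabla\varphi\cdot\gamma_X'-|\nabla\varphi|^2\le|X|_t^2$, formula (\ref{eq_Q_sup}) implies that $Q_s(\la)\le\int|X|_t^2d\Pi+\frac{n\la^2}{2\tau}$. We also have $Q_s(\la)\ge\la^2R_{\min}$. So by (\ref{eq_Q_poly}), for all $\la\in\IR$,
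\[ 4\la\,\partial_\xi S=Q_s(-\la)-Q_s(\la)\le\int|X|_t^2\,d\Pi+\la^2\Big(\frac n{2\tau}-R_{\min}\Big). \]
The lemma follows by taking the discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_N}]
For (\ref{eq_gradN}), apply Lemma~\ref{Lem_Lip} to $\Pi=\delta_X$, where $X\in T_xM$ is a unit vector.

For (\ref{eq_varf}), normalize $[s,t]=[0,1]$ and write $\nu_\theta=\nu_{x,1;\theta}$. Solve $\square\varphi=0$ with $\varphi(\cdot,0)=f$, and set $Y(\theta):=\int_M|\nabla\varphi|^2d\nu_\theta$. Since $\square\varphi^2=-2|\nabla\varphi|^2$, the left-hand side of (\ref{eq_varf}) equals $2\int_0^1Y\,d\theta$. Apply Lemma~\ref{Lem_Bochner} on $[0,\theta]$ with $\la(t')=t'-\theta$. Because $\int_M\triangle f\,d\nu_0=Y(0)$, we obtain
\[ Y(\theta)\le(1-2\theta)Y(0)+\frac n2\theta-\theta^2\int_MR\,d\nu_0. \]
Integrating over $\theta\in[0,1]$ gives (\ref{eq_varf}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_vol}]
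Set $s:=t-r^2$ and $B:=B(x,t,Ar)$. Let $\Pi$ be the image of the normalized volume measure of $B$ under the inverse of the $g_t$-exponential map at $x$, which is defined off the cut locus. Then $|X|_t\le Ar$ on the support of $\Pi$, and $v^0=K(x,t;\cdot,\cdot)$.

For any $z\in M$ we have
\[ \frac d{dt'}\int_MK(\cdot,t';z,s)\,dg_{t'}=-\int_MR\,K(\cdot,t';z,s)\,dg_{t'}. \]
So by (\ref{eq_R}),
\[ v^1(z,s)=\frac1{|B|_t}\int_BK(\cdot,t;z,s)\,dg_t\le\frac{e^{-R_{\min}r^2}}{|B|_t}. \]
Combining this with Lemma~\ref{Lem_Lip} gives
\[ \log|B|_t+R_{\min}r^2\le S(1,s)\le S(0,s)+\frac A2\sqrt{\frac n2-R_{\min}r^2}. \]
The theorem now follows from (\ref{eq_N}).
\end{proof}

\section{Sharpness of the bounds}\label{sec_sharp}

\subsection{Statement of the results}
With $V=\Var_s(\delta_y,\nu_{x,t;s})$, define
\begin{align*}
J_\kappa(x,y)&:=\log\big((4\pi\tau)^{n/2}e^{\NN_{x,t}(\tau)}K(x,t;y,s)\big)+\frac{\kappa V}{4\tau}\\
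&\phantom{:}=\log K(x,t;y,s)+S_s[K(x,t;\cdot,s)]-\frac n2+\frac{\kappa V}{4\tau}.
\end{align*}
Theorem~\ref{Thm_main} says that $J_\kappa\le-\frac n2\log(1-\kappa)-\frac13R_{\min}\tau$.

\begin{Proposition}\label{Prop_fixed}
The following holds in every dimension $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $K\le C\tau^{-n/2}\exp(-\NN_{x,t}(\tau)-\alpha R_{\min}\tau)$ for all closed Ricci flows. Then $C\ge(4\pi)^{-n/2}$. If equality holds, then $\alpha=\frac13$.
\item If $n\ge3$, then there are closed Ricci flows on $[s,t]=[0,1]$ with $R>0$, and points $x,y$, for which $V$ is arbitrarily large and
\[ J_1(x,y)\ge\tfrac12\lfloor\tfrac{n-1}2\rfloor\log V-C(n). \]
\item If $R_{\min}r^2=-\frac n2$, then the growth $\exp(\frac12\sqrt n\,A)$ in Theorem~\ref{Thm_vol} cannot be replaced by $C(n)\exp(\gamma A)$ for any $\gamma<\frac12\sqrt{n-1}$.
\end{enumerate}
\end{Proposition}

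\begin{Proposition}\label{Prop_large}
Fix $\kappa\in(0,1)$ and $\tau=1$. Take suprema over all closed Ricci flat manifolds of dimension $n=4k$ and all points in them. Then, as $k\to\infty$,
\[ \sup J_\kappa=-\frac n2\log(1-\kappa)-o(n),\qquad\sup|\nabla\NN_s^*|=(1-o(1))\sqrt{n/8}. \]
\end{Proposition}

\subsection{Proof of Proposition~\ref{Prop_fixed}}
\begin{proof}
(a) Let $\bar g$ be a closed spherical or hyperbolic metric with $\Ric=a\bar g$, and let $g_t=(1-2at)\bar g$. Then $\nu_{x,0;-\tau}$ is the heat kernel measure $p_\theta(x,\cdot)\,d\bar g$ of $\bar g$ at a time $\theta=\tau+O(\tau^2)$. The quantity $J_0$ does not change if the reference measure is multiplied by a constant, so we may compute it using $\bar g$.

Let $d=d_{\bar g}(x,\cdot)$. In normal coordinates the volume density is $1-\frac a6d^2+O(d^4)$. The short-time expansion \cite[Chapter~VI]{Ch} gives, near $x$,
\[ \log\frac{p_\theta(x,x)}{p_\theta(x,\cdot)}=\frac{d^2}{4\theta}-\frac a{12}d^2+O(d^4+\theta^2). \]
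The region away from $x$ contributes exponentially small errors. Gaussian integration gives $\int d^2\,d\nu_{x,0;-\tau}=2n\theta-\frac23na\theta^2+O(\theta^3)$, and therefore
\[ J_0(x,x)=-\tfrac16na\theta-\tfrac16na\theta+O(\theta^2)=-\tfrac13\underline R(-\tau)\,\tau+O(\tau^2). \]
Letting $\tau\to0$ for both signs of $a$ proves (a).

(b) Multiplying by a very short circle changes $J_1$ and $V$ by bounded amounts. So we may assume that $n=2\ell+1$. Let $S_L^{2\ell}$ be the shrinking round sphere of large initial radius $L$, and let $k_L$ be its heat kernel between times $0$ and $1$. Let $\mathbb T\subset SO(2\ell)$ be the standard maximal torus, acting by rotations about a point $o$. Choose $\zeta\in\mathbb T$ that generates a dense subgroup. Let $M$ be the quotient of $S_L^{2\ell}\times\IR$ by $(z,h)\mapsto(\zeta z,h+\delta)$. By Weyl's equidistribution theorem, as $\delta\to0$,
\[ \delta K\big((x,0),1;(z,h),0\big)=\delta\sum_{j\in\mathbb Z}k_L(x,\zeta^jz)\frac{e^{-(h+j\delta)^2/4}}{\sqrt{4\pi}}\longrightarrow q_L(z):=\int_{\mathbb T}k_L(x,\vartheta z)\,d\vartheta \]
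uniformly in $(z,h)$. Take $y=(o,0)$. Its distance to $(z,h)$ differs from $d_0(o,z)$ by at most $\delta$.

In normal coordinates at $o$, choose $x=(r,\dots,r)\in\mathbb C^\ell$ with $r\ge1$. As $L\to\infty$, the kernel $k_L(x,\cdot)$ converges to the Euclidean one, with uniform Gaussian bounds \cite{LY}. So, letting first $\delta\to0$ and then $L\to\infty$, we get $V\to\ell r^2+4\ell$ and $q_L\to q$, where $q$ is the $\mathbb T$-average of the Euclidean kernel. We have
\[ q(0)=(4\pi)^{-\ell}e^{-\ell r^2/4},\qquad\sup q\le C(n)r^{-\ell}. \]
Since $S_0[K]\ge-\log\sup K$, it follows that $J_1\ge\ell\log r-C(n)$ for suitable $L$ and $\delta$. This proves (b).

(c) Let $\bar g$ be a closed hyperbolic metric and consider $g_t=2(n-1)t\,\bar g$ with $t=2$ and $r=1$. Then $R(\cdot,1)=-\frac n2$. By residual finiteness, we can pass to finite covers of arbitrarily large injectivity radius. So for each $A\ge1$ there is an example with $|B(x,2,A)|_2\ge c(n)\exp(\frac12\sqrt{n-1}\,A)$. Since $\NN\le0$, this proves (c).
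\end{proof}

\subsection{Proof of Proposition~\ref{Prop_large}}
\begin{proof}
The upper bounds follow from Theorems~\ref{Thm_main} and \ref{Thm_N}. We first prove the lower bounds on a flat orbifold and then resolve its singularities.

Let $\Gamma$ denote the Euclidean heat kernel at time $1$, and let $S$ denote entropy with respect to Lebesgue measure. Consider the quotient of $(\IR^4)^k$ by the symmetric group $\mathfrak S_k$. Its heat kernel based at $x$ lifts to $k!\,q_x$, where
\[ q_x:=\frac1{k!}\sum_{\varpi\in\mathfrak S_k}\Gamma(\cdot-\varpi x). \]
The entropy of this kernel on the quotient is $S[q_x]-\log k!$. For $y=0$ we have $V=|x|^2+2n$, so
\begin{equation}\label{eq_Jcone}
J_\kappa(x,0)=S[q_x]-\frac n2\log(4\pi e)-\frac{1-\kappa}4|x|^2+\frac{\kappa n}2.
\end{equation}

Let $\eta$ be a probability measure on $\IR^4$ supported on $N$ points, and choose $x$ at random with law $\eta^{\otimes k}$. Then $\mathbb Eq_x=(\eta*\Gamma)^{\otimes k}$, and $q_x$ takes at most $(k+1)^N$ different values. The standard bounds for the entropy of a mixture give
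\begin{equation}\label{eq_mix}
kS[\eta*\Gamma]-N\log(k+1)\le\mathbb ES[q_x]\le kS[\eta*\Gamma].
\end{equation}
We let $k\to\infty$ first. Then we let $\eta$ converge, weakly and in second moment, to the centered Gaussian with covariance $2a\,\mathrm{Id}$. The densities $\eta*\Gamma$ are uniformly bounded, converge pointwise and have bounded second moments, so their entropies converge. In this iterated limit, (\ref{eq_mix}) yields
\begin{equation}\label{eq_lim}
\tfrac1n\mathbb ES[q_x]\to\tfrac12\log\big(4\pi e(1+a)\big),\qquad\tfrac1n\mathbb E|x|^2\to2a.
\end{equation}
For $a=\kappa/(1-\kappa)$, (\ref{eq_Jcone}) gives $\frac1n\mathbb EJ_\kappa(x,0)\to-\frac12\log(1-\kappa)$.

Next, take $a=1$ and apply (\ref{eq_lim}) to both $x$ and $\beta x$, where $\beta>1$. This shows that the Lipschitz constant of $x\mapsto S[q_x]$, divided by $\sqrt n$, has lower limit at least
\[ \frac{\log((1+\beta^2)/2)}{2\sqrt2\,(\beta-1)}. \]
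As $\beta\searrow1$, this tends to $1/\sqrt8$. So both lower bounds hold on $(\IR^4)^k/\mathfrak S_k$.

Now fix $k\ge2$. Let $A:=\mathbb C^2/L\,\mathbb Z[i]^2$ and $X:=A^k/\mathfrak S_k$. The heat kernel $p_\theta$ of the flat orbifold $X$ is a sum of Gaussians. For fixed points, its value, entropy and variance converge to those above as $L\to\infty$. It therefore remains to approximate these quantities, for fixed $L$, on smooth manifolds.

The Hilbert scheme $M$ of $k$ points on $A$ is a projective crepant resolution of $X$ with trivial canonical bundle \cite{Be}. The flat K\"ahler class on $X$ is a multiple of an ample class, so its pullback to $M$ is big and nef. Add to it small multiples of an ample class, tending to zero, and let $g_i$ be the Ricci flat metrics in the resulting classes. By Tosatti's theorem \cite[Theorem~1.1]{To}, the $g_i$ converge locally smoothly, off a proper subvariety, to the singular Ricci flat metric of $X$ in the limiting class. Such a metric is unique among those with bounded potentials \cite{EGZ}, so it is the flat orbifold metric.

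Thus $g_i$ converges locally smoothly to the flat metric on a Zariski open, dense subset $\Omega$ of the regular part of $X$. The total volumes converge as well, because they are cohomological.

Let $p_\theta^i$ be the heat kernel of $g_i$ and let $x\in\Omega$. By \cite{LY}, $p_\theta^i(x,\cdot)\le C/|B_{g_i}(x,\sqrt\theta)|$, which is bounded uniformly in $i$. By interior estimates, these kernels subconverge locally uniformly on $\Omega\times(0,\infty)$. Any limit has mass at most $1$ and dominates the Dirichlet heat kernels of all relatively compact smooth subdomains of $\Omega$. These Dirichlet kernels increase to $p_\theta(x,\cdot)$, since the subvariety $X\setminus\Omega$ has zero capacity. As $p_\theta(x,\cdot)$ has mass $1$, we conclude that $p_\theta^i(x,\cdot)\to p_\theta(x,\cdot)$.

The entropies also converge. Indeed, the kernels are uniformly bounded, and the complement of a large compact subset of $\Omega$ has small $g_i$-volume for large $i$.

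Finally, $d_{g_i}\to d_X$ pointwise on $\Omega\times\Omega$. The bound $\limsup d_{g_i}\le d_X$ holds because paths in $X$ can be perturbed into $\Omega$. For the reverse bound, use the Cheeger--Yau inequality \cite{CY},
\[ p_\theta^i\ge(4\pi\theta)^{-n/2}\exp(-d_{g_i}^2/4\theta). \]
Let $i\to\infty$ and then $\theta\to0$, noting that $-4\theta\log p_\theta\to d_X^2$.

By Fatou's lemma, for $x,y\in\Omega$ the lower limit of $J_\kappa(x,y)$ on $(M,g_i)$ is at least its value on $X$. The same holds for the Lipschitz constant of the pointed Nash entropy. Since $\Omega$ is dense and both $J_\kappa$ and the entropy are continuous on $X$, the proposition follows.
\end{proof}

\end{document}
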